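# A short proof that Quillen's relative Chern character is multiplicative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paradan and Vergne proved that Quillen's relative Chern character is multiplicative, with no hypothesis on the supports of the morphisms. We give a shorter proof. The two sides differ by a closed form on the complement of the common support. The class of this form does not depend on the metrics and connections chosen on that open set, and for a suitable choice the form is zero.

## 1. The theorem

Manifolds are smooth and paracompact. Forms have complex coefficients, and wedge signs are omitted. The definitions below are those of [PV]. Section 4 checks that they make sense, so no result of [PV] is assumed.

**Relative cohomology.** For an open set $W\subset N$, let $H(N,W)$ be the cohomology of the complex $\Omega^p(N)\oplus\Omega^{p-1}(W)$ with differential
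$$d_{\rm rel}(\alpha,\beta)=(d\alpha,\ \alpha|_W-d\beta).$$

Let $U_1,U_2\subset N$ be open and put $U=U_1\cup U_2$. Fix a partition of unity $\Phi_1+\Phi_2=1$ on $U$ with $\operatorname{supp}\Phi_k\subset U_k$, where supports are taken in $U$. The product of even classes $[\alpha_k,\beta_k]\in H(N,U_k)$ is
$$[\alpha_1,\beta_1]\diamond[\alpha_2,\beta_2]=[\alpha_1\alpha_2,\ \beta_\Phi]\in H(N,U),$$
where
$$\beta_\Phi=\Phi_1\beta_1\alpha_2+\Phi_2\alpha_1\beta_2-d\Phi_1\,\beta_1\beta_2. \tag{1}$$
Each term of (1) is extended by zero to $U$. One has $d\beta_\Phi=\alpha_1\alpha_2$ on $U$.

**Quillen's class** [Q]. Let $E=E^+\oplus E^-$ be a graded complex vector bundle on $N$. Let $\sigma:E^+\to E^-$ be a smooth morphism, and let $W$ be the open set where it is invertible. The *support* of $\sigma$ is $N\setminus W$.

By a *geometry* on $E$ we mean Hermitian metrics on $E^\pm$ together with a superconnection $\mathbb A$. No compatibility between them is required. A convex combination of geometries, with smooth functions as coefficients, is again a geometry. Given a geometry, put
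$$v=\begin{pmatrix}0&\sigma^*\\ \sigma&0\end{pmatrix},\qquad F(t)=(\mathbb A+itv)^2=-t^2v^2+it[\mathbb A,v]+\mathbb A^2,$$
$$c(t)=\operatorname{Str}e^{F(t)},\qquad \eta(t)=-\operatorname{Str}\big(iv\,e^{F(t)}\big).$$
Brackets denote supercommutators. Quillen's pair is
$$\alpha=c(0)\ \text{ on }N,\qquad \beta=\int_0^\infty\eta(t)\,dt\ \text{ on }W.$$
These forms commute with pullback, and $d\beta=\alpha$ on $W$. The class $\operatorname{Ch}_{\rm rel}(\sigma)=[\alpha,\beta]\in H(N,W)$ does not depend on the geometry.

**Products of morphisms.** Take two morphisms $\sigma_k:E_k^+\to E_k^-$, invertible exactly on $U_k$, and geometries on $E_1,E_2$. Give the graded tensor product $E_1\otimes E_2$ the product metric and the superconnection $\mathbb A_1\otimes1+1\otimes\mathbb A_2$. The morphism $\sigma_1\odot\sigma_2$ is the even-to-odd component of
$$v_{12}=v_1\otimes1+1\otimes v_2 .$$
Since $v_{12}^2=v_1^2\otimes1+1\otimes v_2^2$, it is invertible exactly on $U_1\cup U_2$. We use the subscripts $1$, $2$, $12$ for the objects attached to $\sigma_1$, $\sigma_2$, $\sigma_1\odot\sigma_2$.

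**Theorem** (Paradan–Vergne [PV, Theorem 4.1]). *For any two smooth morphisms $\sigma_1,\sigma_2$ on any manifold $N$,*
$$\operatorname{Ch}_{\rm rel}(\sigma_1\odot\sigma_2)=\operatorname{Ch}_{\rm rel}(\sigma_1)\diamond\operatorname{Ch}_{\rm rel}(\sigma_2)\quad\text{in }H(N,U_1\cup U_2).$$

No compactness or regularity of the supports is assumed.

## 2. Previous proofs, and what is new

I know of two earlier routes to the theorem.

*The topological route.* Multiplicativity of the topological relative Chern character goes back to Atiyah and Hirzebruch [AH] for finite CW pairs. Iversen [I] proved it for arbitrary closed supports. As noted in [PV], the theorem follows once Quillen's class is identified with Iversen's, which can be done using Schneiders' axiomatic characterization [S]. See also [GL, Appendix A] for a comparison of Quillen's pair with the topological class. This route needs both the topological theory and a comparison theorem.

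*The direct route.* Paradan and Vergne [PV] introduce the improper double integrals
$$B_1=\Phi_1\iint_{0\le t\le s}\eta_1(s)\eta_2(t)\,ds\,dt,\qquad B_2=\Phi_2\iint_{0\le s\le t}\eta_1(s)\eta_2(t)\,ds\,dt .$$
They prove convergence by combining Gaussian decay of one factor with a polynomial bound on the other. That bound must hold even where the morphism is not invertible, and it comes from a Volterra expansion. They then differentiate the integrals and evaluate the boundary terms. This shows that $B_1-B_2$ is, up to sign, a primitive of the difference between the two sides. They treat equivariant versions in [PV2, PV3].

**What is new** is the proof in Section 3. It replaces the construction of a primitive by a choice of geometry for which the difference is zero. The double integrals, their convergence lemma, the growth bound on the support and the computation of $dB_1,dB_2$ all disappear. No K-theory or classifying space takes their place. Beyond the definitions, the proof uses only cutoff functions and the homotopy invariance of de Rham cohomology.

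The tools are classical. Connections compatible with a morphism appear in Baum and Bott [BB], and [PV, §5.2.1] uses them for compact supports. The cylinder argument is the usual one of Chern–Weil theory. The observation that makes them suffice here is that the geometry may be changed **on $U$ alone**, with no need to extend it to $N$. Inside $U$ the two supports are disjoint.

The method of [PV] does give a formula for the primitive that needs no auxiliary geometry, and it extends to equivariant forms with generalized coefficients [PV3]. I make no claim about that extension.

## 3. Proof of the theorem

**Step 1. The two sides differ by a closed form on $U$.**

The curvature of a tensor product of superconnections is $F_{12}=F_1\otimes1+1\otimes F_2$. Hence $e^{F_{12}}=e^{F_1}\otimes e^{F_2}$, and taking supertraces gives
$$c_{12}=c_1c_2,\qquad \eta_{12}=\eta_1c_2+c_1\eta_2. \tag{2}$$
In particular $\alpha_{12}=\alpha_1\alpha_2$. So the cocycles representing the two sides differ by $(0,\gamma)$, where
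$$\gamma=\beta_{12}-\beta_\Phi\in\Omega(U).$$
This form is closed, because $d\beta_{12}=\alpha_1\alpha_2=d\beta_\Phi$. It suffices to show that $\gamma$ is exact on $U$, since $(0,d\xi)=d_{\rm rel}(0,-\xi)$.

From now on we work on $U$. Any pair $g$ of geometries on $E_1|_U$ and $E_2|_U$ defines a closed form $\gamma(g)$ by the same formulas. The morphism $\sigma_1\odot\sigma_2$ varies with the metrics, but it is always invertible on $U$.

**Step 2. The class $[\gamma(g)]\in H(U)$ does not depend on $g$.**

Let $g,g'$ be two choices. Take a smooth function $\rho:\mathbb R\to[0,1]$ with $\rho(0)=0$ and $\rho(1)=1$. Pull back $E_k,\sigma_k,\Phi_k$ to $U\times\mathbb R$, and use there the geometries $(1-\rho)g+\rho g'$.

Step 1, applied to $U\times\mathbb R$, gives a closed form. It restricts to $\gamma(g)$ on $U\times\{0\}$ and to $\gamma(g')$ on $U\times\{1\}$. The two inclusions are homotopic, so $[\gamma(g)]=[\gamma(g')]$.

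**Step 3. For a suitable $g$, the form $\gamma(g)$ is zero.**

Over $U_k$, identify $E_k^-$ with $E_k^+$ by means of $\sigma_k$. Give both the same metric and the same ordinary connection $\nabla$. For this geometry $v_k=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is parallel, so
$$e^{F_k(t)}=e^{-t^2}\begin{pmatrix}e^{\nabla^2}&0\\0&e^{\nabla^2}\end{pmatrix}.$$
The two diagonal blocks are equal, and $v_ke^{F_k(t)}$ is off-diagonal. Therefore
$$c_k(t)=0,\qquad \eta_k(t)=0\qquad\text{for all }t. \tag{3}$$

The sets $\operatorname{supp}\Phi_k$ and $U\setminus U_k$ are disjoint and closed in $U$. So there is a smooth function $\chi_k:U\to[0,1]$, supported in $U_k$, that equals $1$ on an open neighbourhood $O_k$ of $\operatorname{supp}\Phi_k$. On $E_k|_U$, take $\chi_k$ times the geometry just constructed plus $1-\chi_k$ times the original geometry. Then (3) holds on $O_k$.

Since $O_1\cup O_2=U$, formula (2) gives $\eta_{12}=0$ on all of $U$. Thus $\beta_{12}=0$. Since $\beta_k=0$ on a neighbourhood of $\operatorname{supp}\Phi_k$, all three terms of (1) vanish. Thus $\beta_\Phi=0$, and so $\gamma(g)=0$.

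By Step 2 the original form $\gamma$ is exact, which proves the theorem. ∎

**Remark.** The passage from $N$ to $U$ is essential. Take $N=\mathbb C^2$ and $\sigma_k=z_k$. Then $\operatorname{supp}\Phi_1$ contains the punctured axis $\{z_2=0,\ z_1\ne0\}$. No metrics defined on all of $\mathbb C^2$ make $z_1$ unitary along this set. The geometry of Step 3 therefore does not extend over the origin, but the origin is not in $U$.

## 4. The definitions make sense

This section proves the standard facts stated in Section 1. They are needed to state the theorem, whichever proof one uses.

**Convergence of $\beta$.** Trivialize $E$ and $TN$ near a point $x_0\in W$. Then $F(t)=-t^2G(x,1/t)$, where
$$G(x,\varepsilon)=v^2-i\varepsilon[\mathbb A,v]-\varepsilon^2\mathbb A^2$$
is a smooth function with values in a fixed finite-dimensional algebra.

The spectrum of $G(x_0,0)=v(x_0)^2$ is positive. Enclose it by a circle $\Gamma$ lying in a half-plane $\operatorname{Re}z\ge a>0$. For $(x,\varepsilon)$ in a small compact neighbourhood of $(x_0,0)$, the spectrum of $G$ stays inside $\Gamma$. So for $x$ near $x_0$ and $t$ large,
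$$e^{F(t)}=\frac1{2\pi i}\oint_\Gamma e^{-t^2z}\,\big(z-G(x,1/t)\big)^{-1}dz .$$
By compactness, the resolvent and each of its $x$-derivatives are bounded. Hence $c(t)$, $\eta(t)$ and each of their $x$-derivatives are $O(e^{-at^2})$ near $x_0$. Thus $\beta$ is smooth on $W$ and can be differentiated under the integral sign.

**The identity $d\beta=\alpha$.** Put $\mathbb A_t=\mathbb A+itv$. We use the basic identities $d\operatorname{Str}(\cdot)=\operatorname{Str}[\mathbb A_t,\cdot\,]$ and $[\mathbb A_t,e^{F(t)}]=0$; see [Q] or [BGV, Chapter 1]. They give $dc(t)=0$ and
$$c'(t)=\operatorname{Str}\big([\mathbb A_t,iv]\,e^{F(t)}\big)=-d\eta(t).$$
Integrating over $[0,\infty)$ gives $d\beta=\alpha$ on $W$.

**Independence of the geometry.** Interpolate between two geometries on $N\times\mathbb R$ as in Step 2, and let $(\tilde\alpha,\tilde\beta)$ be the resulting Quillen pair. Let $j_0,j_1$ be the inclusions of the slices at $0$ and $1$. Let $K$ be the usual homotopy operator, so that $j_1^*-j_0^*=dK+Kd$. Then
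$$(j_1^*-j_0^*)(\tilde\alpha,\tilde\beta)=d_{\rm rel}(K\tilde\alpha,-K\tilde\beta).$$

**The product.** Differentiate (1). The terms containing $d\Phi_1=-d\Phi_2$ cancel, leaving $d\beta_\Phi=\alpha_1\alpha_2$. If $(\alpha_1,\beta_1)=d_{\rm rel}(a,b)$, then
$$(\alpha_1\alpha_2,\beta_\Phi)=d_{\rm rel}\big(a\alpha_2,\ \Phi_1b\,\alpha_2-\Phi_2a\beta_2+d\Phi_1\,b\,\beta_2\big).$$
Since (1) is symmetric in the indices $1,2$, the product descends to cohomology. The cylinder argument of the previous paragraph, applied to two partitions of unity, shows that it does not depend on $\Phi$.

## 5. A second application

The same three steps prove the Riemann–Roch formula in relative cohomology from the second part of [PV]. Nothing above depends on this section.

Let $p:V\to M$ be a Euclidean spin bundle of rank $2n$ with a Euclidean connection. On $p^*V$, let $x$ be the tautological section, $\nabla$ the pulled-back connection and $R$ its curvature. In an oriented orthonormal frame, identify $R$ with $\sum_{i<j}(Re_i,e_j)\,e_i\wedge e_j$. Let $T$ be the Berezin integral, which takes the coefficient of $e_1\wedge\dots\wedge e_{2n}$. Clifford multiplication $\mathbf c$ on spinors is skew-adjoint, with $\mathbf c(x)^2=-|x|^2$ and $\operatorname{Str}\big(\mathbf c(e_1)\cdots\mathbf c(e_{2n})\big)=(-2i)^n$.

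Let $(\alpha,\beta)$ be Quillen's pair for $\sigma=-i\mathbf c(x)$ and the spin connection. Put
$$\alpha_T=T(e^{R/2}),\qquad \beta_T=-\int_0^\infty T\big(x\,e^{-t^2|x|^2+t\nabla x+R/2}\big)\,dt,\qquad \hat A=\det{}^{1/2}\frac{R}{e^{R/2}-e^{-R/2}} .$$
We quote two classical facts. They hold for any spin bundle with any Euclidean connection and any section $x$.

- The Mathai–Quillen transgression: $\alpha_T$ is closed, and $d\beta_T=\alpha_T$ where $x\neq0$ ([MQ]; [BGV, Chapter 1]).
- The spinor character formula: $\alpha=(-2i)^n\hat A^{-1}\alpha_T$ ([BGV, Chapter 3]).

The relative Thom class is $\operatorname{Th}_{\rm rel}(V)=(-\pi)^{-n}[\alpha_T,\beta_T]$.

**Proposition** ([PV, §6]). *In $H(V,V\setminus M)$,*
$$\operatorname{Ch}_{\rm rel}(\sigma)=(2\pi i)^n\hat A^{-1}\operatorname{Th}_{\rm rel}(V).$$

*Proof.* By the two quoted facts, the two sides differ by $[0,\gamma]$, where $\gamma=\beta-(-2i)^n\hat A^{-1}\beta_T$ is closed on $U=V\setminus M$.

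By the cylinder argument of Step 2, the class $[\gamma]\in H(U)$ is unchanged if we replace $\nabla$ by any Euclidean connection on $p^*V|_U$ and multiply $x$ by a positive function. So we may assume $|x|=1$. Using the splitting $\mathbb Rx\oplus x^\perp$, we may also assume $\nabla x=0$.

Now $ve^{F(t)}$ is off-diagonal, so $\beta=0$. Also $x\,e^{R/2}$ has odd degree in $\Lambda V$, so $\beta_T=0$. Hence $\gamma=0$. ∎

This proves the equality of classes. In [PV] the finer equality of representatives is obtained from a Clifford algebra computation.
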